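\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\risk}{\mathrm{risk}}
\newcommand{\poly}{\mathrm{poly}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Brute Force Is Optimal for Sketching\\ Re-Identification Risk and Approximate Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a data set of $n$ tuples with $m$ coordinates, we want a small sketch that tells us how identifying any subset $A$ of coordinates is. If this is measured by the fraction of \emph{pairs} that $A$ separates, a sample of size independent of $n$ is enough, as shown by Motwani and Xu (2008) and by Hildebrant, Le, Ta and Vu (2023). We study two standard measures that count \emph{tuples}: the fraction of tuples that violate $k$-anonymity on $A$, and the $g_3$ error of a functional dependency with left-hand side $A$. Both are easy to estimate when $A$ is known in advance. We show that otherwise, for queries of size $v$, a suitable $k=\Theta(m)$, and additive error $\eps\le 1/(36m^3)$:
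\begin{itemize}
\item The optimal sketch has $\Theta\big(\binom mv\log\frac1\eps\big)$ bits, which is the cost of listing all the answers.
\item Finding an approximately best or worst subset of size $v$ in $p$ passes takes $\binom mv/p$ space, up to factors polynomial in $m$, $1/\eps$ and $\log n$.
\end{itemize}
The hard data sets are barely larger than these bounds. For every constant $C>1$, a sketch needs $n^{1-1/C-o(1)}$ bits even when $m$, $k$ and $1/\eps$ are polylogarithmic in $n$. Thus one can do little better than keep the whole data set.

The analysis uses an explicit data set built from a Reed--Solomon code. On it, either measure can be given arbitrary values on all $\binom mv$ subsets at once, within a window of width $\Omega(1/m^2)$. We also show that the distinct-ratio version of the key filter problem has no sketch of size $\poly(m,\log n)$, even with a constant gap.
\end{abstract}

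\section{Introduction}\label{sec:intro}

\paragraph{Motivation.}
Let $X$ be a multiset of $n$ tuples in $U^m$. A subset of coordinates $A\subseteq[m]$ partitions $X$ into \emph{$A$-classes}, where two tuples share a class if they agree on $A$. The subset is a \emph{key} if every class has one tuple. Subsets that are close to being keys, called quasi-identifiers, allow people to be re-identified, and they are a special case of approximate functional dependencies. An analyst seldom knows beforehand which of the $2^m$ subsets will matter. It is therefore natural to ask for one small summary of $X$ that works for all of them.

\paragraph{Counting pairs.}
Motwani and Xu \cite{MX08} obtained such a summary for the \emph{separation ratio}, the fraction of pairs of tuples that lie in different $A$-classes. They showed that $O(m/\eps)$ random pairs distinguish all keys from all subsets with separation ratio below $1-\eps$. Hildebrant, Le, Ta and Vu \cite{HLTV23} reduced this to $O(m/\sqrt\eps)$ random tuples, and they began the study of general sketches for the number of unseparated pairs. These bounds are polynomial in $m$ and do not depend on $n$.

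The separation ratio is only a proxy for what the applications need. A key and a subset whose classes all have $1000$ tuples have nearly the same separation ratio when $n$ is large. Yet the first identifies everyone and the second identifies no one.

\paragraph{Counting tuples.}
The usual measures in privacy and in data profiling are the following.
\begin{itemize}
\item The \emph{re-identification risk} $\risk_k(A)$ is the fraction of tuples whose $A$-class has fewer than $k$ members. It is zero exactly when $X$ is $k$-anonymous on $A$ \cite{Swe02}.
\item Suppose that each tuple has an additional Boolean coordinate, its \emph{label}. The \emph{dependency error} $g_3(A)$ is the least fraction of tuples that must be deleted for $A$ to determine the label \cite{KM95,TANE}. If $c_0$ and $c_1$ count the two labels in a class, then $g_3(A)=\frac1n\sum\min\{c_0,c_1\}$, summed over the $A$-classes.
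\item The \emph{distinct ratio} of $A$ is the number of $A$-classes divided by $n$. This is the second measure considered by Motwani and Xu \cite{MX08}.
\end{itemize}
If $A$ is fixed in advance, each measure can be estimated within $\pm\eps$ in two passes: sample $O(1/\eps^2)$ tuples, and then count their classes. The question is whether a sketch of size $\poly(m,1/\eps,\log n)$ can serve all $A$ at once, as it can for the separation ratio. Cormode, Dickens and Woodruff \cite{CDW21} name such re-identification measures over arbitrary subsets as a motivation for sketching projections.

\paragraph{Sketching algorithms.}
An \emph{$\eps$-sketch} for a measure $\mu$ and query size $v$ consists of a randomized map from data sets to $S$-bit strings, together with a decoder. For every $X$ and every $A$ with $|A|=v$, the decoder must return $\mu(A)\pm\eps$ with probability at least $2/3$. The two sides may share randomness, and their running time is unrestricted. Our lower bounds hold for this weak ``for each'' guarantee, and hence also for the ``for all'' guarantee of \cite{HLTV23}.

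There are two trivial sketches. One stores the data set, in $O(nm\log n)$ bits after renaming the values. The other stores every answer, in $O\big(\binom mv\log\frac1\eps\big)$ bits.

\paragraph{Main results and techniques.}
We show that neither trivial sketch can be improved by much. In the next two theorems,
\begin{equation}\label{eq:setting}
m\ge3,\qquad 1\le v<m,\qquad 0<\eps\le\frac1{36m^2},\qquad \mu\in\{g_3,\ \risk_{q+1}\},
\end{equation}
where $q$ is the least power of two greater than $m$. Note that $4\le q\le 2m$.

\begin{theorem}[Main result 1]\label{thm:sketch}
Under \eqref{eq:setting}, every $\eps$-sketch for $\mu$ and query size $v$ uses
\[
\Omega\left(\binom mv\log\frac1{m^2\eps}\right)
\]
bits, even on data sets with at most $(2m)^{v+1}/\eps$ tuples. In particular, if also $\eps\le m^{-3}$, the optimal size is $\Theta\big(\binom mv\log\frac1\eps\big)$.
\end{theorem}

For $v=\lfloor m/2\rfloor$, the bound is $\Omega(2^m/\sqrt m)$. One might hope that finding a single good subset is cheaper than answering every query. In the \emph{discovery problem}, we are given $\tau$ and must distinguish $\min_{|A|=v}\mu(A)\le\tau$ from $\min_{|A|=v}\mu(A)\ge\tau+\eps$. With the minimum, this asks for an approximate dependency or for a subset that is safe to publish. The version with the maximum asks for the most dangerous quasi-identifier.

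\begin{theorem}[Main result 2]\label{thm:passes}
Under \eqref{eq:setting}, the following hold for both versions of the discovery problem and for success probability $2/3$.
\begin{itemize}
\item For $p\ge2$, there is a $p$-pass streaming algorithm that uses
\[
O\left(\frac m{\eps^2}\left(m\log|U|+\left\lceil\binom mv\Big/(p-1)\right\rceil\log n\right)\right)
\]
bits of space.
\item Every $p$-pass streaming algorithm uses $\Omega\big(\binom mv/p\big)$ bits, even on data sets with at most $(2m)^{v+1}/\eps$ tuples. If the tuples are split between two parties, they must exchange $\Omega\big(\binom mv\big)$ bits.
\end{itemize}
\end{theorem}

The bound on the number of tuples matters, because it makes the hard data sets almost incompressible.

\begin{corollary}\label{cor:n}
Fix a constant $C>1$, and let $m=\lceil\log^Cn\rceil$ and $\eps=1/(36m^2)$. Let $\mu$ be as in \eqref{eq:setting}. For large $n$, there is a query size $v\le\log n$ such that, on data sets with at most $n$ tuples, every $\eps$-sketch for $\mu$ uses $n^{1-1/C-o(1)}$ bits. Every $p$-pass discovery algorithm uses $n^{1-1/C-o(1)}/p$ bits.
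\end{corollary}

The obvious way to encode many bits in a data set is to devote separate tuples to separate queries. Then each query sees only an exponentially small fraction of the data, which an additive error hides. We instead let every tuple take part in the encoding of every bit. Our tuples are the evaluations of all polynomials of degree at most $v$ over $\F_q$, so for $|A|=v$ the $A$-classes are parallel lines. Given any Boolean function $f$ on the $v$-subsets, we attach one bit to each tuple so that the bits of \emph{every} $A$-class have parity $f(A)$.

It remains to make this parity visible. The contribution of a class to $g_3$ has a corner, and its contribution to $\risk_k$ has a jump. Summing either one over even shifts of the class count gives a quadratic in the count, plus a multiple of its parity. Pairwise independent masks then turn the quadratic into a known constant.

Our last result concerns the direct analogue of the key filter of \cite{HLTV23}. A \emph{distinct-ratio filter} is a sketch that accepts each key and rejects each subset of distinct ratio at most $1/100$, with probability at least $2/3$.

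\begin{theorem}[Main result 3]\label{thm:filter}
For $h\ge2$, every distinct-ratio filter uses $\Omega(2^h)$ bits on data sets with $m=2h+1$ coordinates and $\log n\le2^{O(\log^2h)}$. In particular, no such filter has size $\poly(m,\log n)$.
\end{theorem}

Theorem~\ref{thm:filter} is a short reduction to a recent construction of private simultaneous messages \cite{PSM26}. Theorems~\ref{thm:sketch} and~\ref{thm:passes} do not depend on that work.

Two questions remain open. First, our near-linear bounds need $1/\eps$ and $k$ to be polylogarithmic in $n$. For constant $\eps$ and $k=2$, we have only the bound from Theorem~\ref{thm:filter}, which is superpolynomial in $\log n$ but far below $n$. Second, Theorem~\ref{thm:passes} allows slack in the measure but none in the size of the subset.

\paragraph{Further applications.}
The quantity $g_3(A)$ is the Bayes error of predicting the label from the features in $A$, so our bounds apply to feature selection. In our data sets, exactly half of the tuples carry each label. Hence $1-2g_3(A)$ is the total variation distance between the $A$-marginals of the two halves, and these distances cannot be sketched either. Corollary~\ref{cor:n} also implies that any synthetic data set that preserves $g_3$ to the stated accuracy may need $n^{1-1/C-o(1)}$ tuples.

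\paragraph{Related work.}
Liberty, Mitzenmacher, Thaler and Ullman \cite{LMTU16} proved space lower bounds for itemset frequencies, and \cite{HLTV23} proved one for unseparated pairs. These statistics are averages over tuples or pairs, so with additive error their sketch size is $\poly(m,1/\eps)$. Cormode et al.\ \cite{CDW21} proved a $2^{\Omega(m)}$ lower bound for \emph{multiplicative} approximation of the number of $A$-classes. In their instances the two cases differ in an exponentially small fraction of the tuples, so they leave additive error open. Sampling alone needs $\Omega(n/\log n)$ tuples to estimate the distinct ratio \cite{VV11}. That bound already holds for a fixed $A$, where small sketches exist and are used in practice \cite{KHLL}. We know of no earlier lower bound for $\risk_k$ or $g_3$ that is superpolynomial in $m$, $1/\eps$ and $\log n$.

Cover and Van Campenhout \cite{CV77} showed that the Bayes errors of feature subsets can appear in any order consistent with inclusion. Proposition~\ref{prop:universal} below can be read as a quantitative form of this, with a polynomial margin and few tuples.

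Several of our ingredients are classical. Recovering a value of a polynomial from a line is due to Beaver and Feigenbaum \cite{BF90} and Lipton \cite{Lip91}. The interpolation formula in Lemma~\ref{lem:parity} is that of Chung and Yao \cite{CY77}. Writing parity as a combination of thresholds is standard in circuit complexity. The closest precedents in spirit are the results of Raz \cite{Raz05} and Aaronson \cite{Aar18} on advice, in which the points of a low-degree extension are grouped into lines through the query.

\paragraph{Preliminaries.}
We write $\binom{[m]}v$ for the family of subsets of $[m]$ of size $v$. Logarithms are in base $2$. The following standard consequence of Fano's inequality is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:fano}
Let $B\ge1$ be an integer. Suppose that every $F\in\{0,\ldots,B\}^N$ has a randomized $S$-bit encoding from which each entry can be recovered with probability at least $2/3$. Then $S\ge\frac1{13}N\log(B+1)$.
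\end{lemma}

\begin{theorem}[Set disjointness \cite{KS92,Razb92}]\label{thm:disj}
Alice holds $f_1\in\{0,1\}^N$ and Bob holds $f_2\in\{0,1\}^N$. To decide with probability $2/3$ whether $f_1$ and $f_2$ have a common $1$, they must exchange $\Omega(N)$ bits.
\end{theorem}

\paragraph{Organization.}
Section~\ref{sec:sketch} constructs the hard data sets and proves Theorem~\ref{thm:sketch}. Section~\ref{sec:passes} proves Theorem~\ref{thm:passes} and Corollary~\ref{cor:n}. Section~\ref{sec:filter} proves Theorem~\ref{thm:filter}. Appendix~\ref{sec:appendix} contains the proof of Lemma~\ref{lem:fano} and a small example.

\section{Tight Bounds for Sketching Risk and Dependency Error}\label{sec:sketch}

Throughout this section, $m,v,q$ and $\mu$ are as in \eqref{eq:setting}, and $f:\binom{[m]}v\to\{0,1\}$ is arbitrary.

\subsection{Storing one bit per subset in the parities of its classes}

Fix distinct nonzero elements $\alpha_1,\ldots,\alpha_m\in\F_q$. Let $\mathcal Y$ be the set of the $q^{v+1}$ polynomials $y\in\F_q[\xi]$ of degree at most $v$. For $A\in\binom{[m]}v$, let
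\[
u_A(\xi)=\prod_{i\in A}\left(1-\frac{\xi}{\alpha_i}\right).
\]
Then $u_A(0)=1$, and $u_A(\alpha_i)=0$ if and only if $i\in A$. Two members of $\mathcal Y$ agree at $\alpha_i$ for all $i\in A$ exactly when they differ by a scalar multiple of $u_A$. Agreement on $A$ therefore partitions $\mathcal Y$ into $q^v$ sets
\[
L=\{w+\lambda u_A:\lambda\in\F_q\},\qquad\text{where } w\in\mathcal Y \text{ and } w(0)=0.
\]
We call them \emph{$A$-lines}. The point $y=w+\lambda u_A$ has $y(0)=\lambda$. So for every $A$, the map $y\mapsto y(0)$ is a bijection from each $A$-line to $\F_q$.

\begin{lemma}\label{lem:parity}
There is a function $b:\mathcal Y\to\F_2$ such that $\sum_{y\in L}b(y)=f(A)$ for every $A\in\binom{[m]}v$ and every $A$-line $L$.
\end{lemma}

\begin{proof}
Let $d=m-v$, so that $1\le d\le q-2$. Define $P:\mathcal Y\to\F_q$ by
\[
P(y)=y(0)^{q-1-d}\sum_{A':\,f(A')=1}\ \prod_{i\in[m]\setminus A'}\frac{y(\alpha_i)}{u_{A'}(\alpha_i)}.
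\]
The denominators are nonzero, and each product has $d$ factors. On an $A$-line, $P(w+\lambda u_A)$ is thus a polynomial in $\lambda$ of degree at most $q-1$. Its coefficient of $\lambda^{q-1}$ is
\[
\sum_{A':\,f(A')=1}\ \prod_{i\in[m]\setminus A'}\frac{u_A(\alpha_i)}{u_{A'}(\alpha_i)}.
\]
The product equals $1$ if $A'=A$. If $A'\ne A$, there is some $i\in A\setminus A'$, and the product equals $0$. So the coefficient is $f(A)$.

The sum $\sum_{\lambda\in\F_q}\lambda^j$ equals $0$ for $0\le j\le q-2$, and it equals $-1=1$ for $j=q-1$. Hence $\sum_{y\in L}P(y)=f(A)$. Choose an $\F_2$-linear map $\phi:\F_q\to\F_2$ with $\phi(1)=1$, and let $b=\phi\circ P$.
\end{proof}

\subsection{Making the parities visible}

\paragraph{The data sets.}
Let $Z$ be the set of the $2q$ functions $z:\F_q\to\F_2$ that are affine over $\F_2$. We call them \emph{masks}, and we use two facts about them.
\begin{enumerate}
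\item Each mask takes the value $1$ at $0$, $q/2$ or $q$ points. These numbers are even because $q\ge4$.
\item The values of a uniformly random mask are uniform and pairwise independent.
\end{enumerate}
Let $T=\{0,2,4,\ldots,q\}$. For each $t\in T$, fix a set $\Lambda_t\subseteq\F_q$ of size $t$.

The labelled data set $X_f$ has two tuples for each $(y,z,t)\in\mathcal Y\times Z\times T$. In both of them, coordinate $i\in[m]$ has the value
\[
\big(y(\alpha_i),\,z,\,t\big).
\]
The first tuple has label $b(y)+z(y(0))\in\F_2$, with $b$ from Lemma~\ref{lem:parity}. The second has label $1$ if $y(0)\in\Lambda_t$, and label $0$ otherwise. The unlabelled data set $X'_f$ is obtained from $X_f$ by appending the label of each tuple to each of its $m$ coordinates. Both data sets have
\begin{equation}\label{eq:n1}
n_1=2\cdot q^{v+1}\cdot2q\cdot\left(\frac q2+1\right)=2q^{v+2}(q+2)\le3(2m)^{v+3}
\end{equation}
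tuples.

\begin{lemma}\label{lem:values}
For every $A\in\binom{[m]}v$, we have
\begin{align}
g_3(A)&=\frac{3q+3}{8(q+2)}-\frac{1}{2q(q+2)}\,f(A)&&\text{on }X_f,\label{eq:g3}\\
\risk_{q+1}(A)&=\frac{3q+11}{8(q+2)}-\frac{2q+1}{2q(q+2)}\,f(A)&&\text{on }X'_f.\label{eq:risk}
\end{align}
\end{lemma}

\begin{proof}
Write $\pi=f(A)\in\{0,1\}$. Since $A$ is nonempty, the $A$-classes of $X_f$ correspond to triples $(L,z,t)$, where $L$ is an $A$-line. Fix $L$, and let
\[
c=c(z)=\big|\{y\in L:\ b(y)+z(y(0))=1\}\big|.
\]
The class $(L,z,t)$ has $2q$ tuples, and $c+t$ of them have label $1$. For each pair $(L,z)$, the classes with $t\in T$ together contain $q(q+2)$ tuples.

Recall that $y\mapsto y(0)$ is a bijection from $L$ to $\F_q$. By Lemma~\ref{lem:parity} and the first fact about masks, $c\equiv q-c\equiv\pi\pmod2$ for every $z$. By the second fact, for uniformly random $z$,
\begin{equation}\label{eq:moments}
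\E[c]=\E[q-c]=\frac q2,\qquad\E[c^2]=\E[(q-c)^2]=\frac{q(q+1)}4.
\end{equation}
For an integer $a\ge-2$, let $\sigma(a)$ be the sum of the positive terms of $a,a-2,a-4,\ldots$. Then
\[
\sigma(a)=\frac{a^2+2a+(a\bmod2)}4.
\]

\emph{Dependency error.} The class $(L,z,t)$ needs $\min\{c+t,\,2q-c-t\}=q-|c+t-q|$ deletions. As $t$ runs through $T$, the number $c+t-q$ runs from $c-q$ to $c$ in steps of two. Therefore
\[
\sum_{t\in T}|c+t-q|=\sigma(c)+\sigma(q-c)=\frac{c^2+(q-c)^2+2q+2\pi}4.
\]
By \eqref{eq:moments}, this has mean $(q^2+5q)/8+\pi/2$ over $z$. The mean number of deletions for $(L,z)$ is thus
\[
q\left(\frac q2+1\right)-\frac{q^2+5q}8-\frac\pi2=\frac{3q^2+3q}8-\frac\pi2.
\]
This is the same for all $L$. Dividing by $q(q+2)$ gives \eqref{eq:g3}.

\emph{Risk.} In $X'_f$, the class $(L,z,t)$ splits into parts of sizes $c+t$ and $(q-c)+(q-t)$. A part is at risk if its size is at most $q$. As $t$ runs through $T$, the first parts that are at risk have sizes $c,c+2,\ldots,q-\pi$. Their total size is
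\[
R(c)=\sigma(q-\pi)-\sigma(c-2)=\frac{q^2+2q-c^2+2c-(2q+1)\pi}4.
\]
Since $q-t$ also runs through $T$, the second parts contribute $R(q-c)$. By \eqref{eq:moments},
\[
\E\big[R(c)+R(q-c)\big]=\frac{3q^2+11q}8-\frac{(2q+1)\pi}2.
\]
Dividing by $q(q+2)$ gives \eqref{eq:risk}.
\end{proof}

Averaging several copies lets us prescribe more than one bit per subset.

\begin{proposition}\label{prop:universal}
There are numbers $\tau_0$ and $\Delta\ge1/(12m^2)$, depending only on $q$ and $\mu$, with the following property. For every integer $B\ge1$ and every $F:\binom{[m]}v\to\{0,\ldots,B\}$, there is a data set with $Bn_1$ tuples on which
\[
\mu(A)=\tau_0-\Delta\,\frac{F(A)}B\qquad\text{for all }A\in\binom{[m]}v.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:values} is the case $B=1$, with $\Delta\ge\frac1{2q(q+2)}\ge\frac1{3q^2}\ge\frac1{12m^2}$. In general, write $F=f_1+\cdots+f_B$ with each $f_j$ Boolean. Build the data set for each $f_j$, append the tag $j$ to all of its $m$ coordinates, and take the union. The tags keep the classes of different parts apart, and the parts have equal size. So $\mu(A)$ is the average of its values on the parts.
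\end{proof}

\subsection{Proof of Theorem~\ref{thm:sketch}}

Let $B=\lfloor1/(36m^2\eps)\rfloor\ge1$. By \eqref{eq:n1}, the data sets of Proposition~\ref{prop:universal} have at most
\[
\frac{3(2m)^{v+3}}{36m^2\eps}\le\frac{(2m)^{v+1}}\eps
\]
tuples. The possible values of $\mu(A)$ are spaced $\Delta/B\ge3\eps$ apart, so an estimate within $\pm\eps$ determines $F(A)$. An $\eps$-sketch is therefore an encoding of $F$ in the sense of Lemma~\ref{lem:fano}, and it has at least $\frac1{13}\binom mv\log(B+1)$ bits. Since $B+1\ge\max\{2,\,1/(36m^2\eps)\}$, we have $\log(B+1)=\Omega\big(\log\frac1{m^2\eps}\big)$.

If $\eps\le m^{-3}$, then $m^2\eps\le\eps^{1/3}$, and the lower bound is $\Omega\big(\binom mv\log\frac1\eps\big)$. Storing each answer rounded to a multiple of $\eps$ matches it. \qed

\medskip
The large alphabet is not essential. Each entry above has $O(\log(m/\eps))$ bits. Writing the entries in binary gives the same lower bound for Boolean data sets, with the number of coordinates and the query size both multiplied by $O(\log(m/\eps))$.

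\section{Finding a Subset in Several Passes}\label{sec:passes}

This section proves the two parts of Theorem~\ref{thm:passes}, and then Corollary~\ref{cor:n}.

\subsection{Upper bound}

Each measure is an average, over the tuples, of a score in $[0,1]$. For $\risk_k$, the score is $1$ if the tuple's class has fewer than $k$ members, and $0$ otherwise. For $g_3$, it is $\min\{c_0,c_1\}/(c_0+c_1)$, where $c_0$ and $c_1$ count the labels in the tuple's class.

In the first pass, store $r=\lceil2(m+2)/\eps^2\rceil$ independent uniform samples. By Hoeffding's inequality, their average score is at distance less than $\eps/2$ from $\mu(A)$ for all $A$, except with probability $2^m\cdot2e^{-r\eps^2/2}<1/3$. Split the $v$-subsets evenly among the other $p-1$ passes. In each pass, for each of its subsets and each sample, count the tuples in the sample's class, separately by label in the case of $g_3$. Keep the smallest and the largest average score seen so far, and compare the relevant one with $\tau+\eps/2$ at the end. The samples take $O(rm\log|U|)$ bits. The counters take $O\big(r\lceil\binom mv/(p-1)\rceil\log n\big)$ bits.

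\subsection{Lower bound}

We reduce from set disjointness on $N=\binom mv$ bits, indexed by the $v$-subsets. Alice builds the data set of Lemma~\ref{lem:values} for $f_1$ and gives it tag $1$. Bob builds the one for $f_2$ and gives it tag $2$. The union has $2n_1\le24m^2(2m)^{v+1}\le(2m)^{v+1}/\eps$ tuples. As in Proposition~\ref{prop:universal},
\[
\mu(A)=\tau_0-\frac\Delta2\big(f_1(A)+f_2(A)\big).
\]
If $f_1$ and $f_2$ have a common $1$, the minimum of $\mu$ is $\tau_0-\Delta$. Otherwise it is at least $\tau_0-\Delta/2$. The gap is $\Delta/2\ge1/(24m^2)\ge\eps$.

For the version with the maximum, the players use $1-f_1$ and $1-f_2$ instead. The maximum is then $\tau_0$ if there is a common $1$, and at most $\tau_0-\Delta/2$ otherwise.

In both cases, Theorem~\ref{thm:disj} shows that the players must exchange $\Omega(N)$ bits. A $p$-pass algorithm with $S$ bits of memory gives a protocol with $(2p-1)S$ bits, so $S=\Omega(N/p)$. \qed

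\begin{proof}[Proof of Corollary~\ref{cor:n}]
Let $v$ be the largest integer with $(2m)^{v+1}/\eps=9(2m)^{v+3}\le n$. For large $n$, we have $1\le v\le\log n\le m^{1/C}<m$ and $v\log m=(1-o(1))\log n$. Hence
\[
\binom mv\ge\left(\frac mv\right)^v\ge m^{v(1-1/C)}=n^{1-1/C-o(1)}.
\]
Now apply Theorems~\ref{thm:sketch} and~\ref{thm:passes}.
\end{proof}

\section{Filtering by Distinct Ratio}\label{sec:filter}

In this section we prove Theorem~\ref{thm:filter}. We use the following result on private simultaneous messages, a model due to Feige, Kilian and Naor \cite{FKN94}. We state it for parties that hold one bit each.

\begin{theorem}[{\cite[Corollary 31]{PSM26}}]\label{thm:psm}
For every nonconstant $\Phi:\{0,1\}^j\to\{0,1\}$ with $j\ge2$, there are a random variable $\rho$, maps $M_1,\ldots,M_j$, and two distributions $V_0,V_1$ with disjoint supports, such that for every $x$ the transcript $\big(M_1(x_1,\rho),\ldots,M_j(x_j,\rho)\big)$ has distribution $V_{\Phi(x)}$. The transcript has $2^{O(\log^2j)}$ bits.
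\end{theorem}

We first obtain a gap of one bit in the entropy of a projection. We then amplify it by taking independent copies, which is the usual flattening step from statistical zero knowledge \cite{GSV99}. Number the $2h+1$ coordinates by $0$ and by the pairs $(i,a)\in[h]\times\{0,1\}$. For $x\in\{0,1\}^h$, let $A_x=\{0\}\cup\{(i,x_i):i\in[h]\}$.

\begin{lemma}\label{lem:filter}
For every $f:\{0,1\}^h\to\{0,1\}$, there is a data set with $\log n\le2^{O(\log^2h)}$ in which $A_x$ is a key when $f(x)=1$, and has distinct ratio at most $1/100$ when $f(x)=0$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:psm} to the function $\Phi(x,s,e)=e\oplus(s\wedge f(x))$ of $h+2$ bits. The transcript takes at most $2^\ell$ values, where $\ell=2^{O(\log^2h)}$.

\emph{One draw.} Choose a uniform bit $s$ and two independent copies $\rho_0,\rho_1$ of $\rho$. Consider two runs of the protocol, where run $e\in\{0,1\}$ uses $\rho_e$ and has $(s,e)$ as its last two input bits. Put $\big(M_i(a,\rho_0),M_i(a,\rho_1)\big)$ in coordinate $(i,a)$. Put the messages of the last two parties in both runs in coordinate $0$.

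The projection on $A_x$ is the pair of transcripts. If $f(x)=0$, its distribution is $V_0\times V_1$. If $f(x)=1$, it is the equal mixture of $V_0\times V_1$ and $V_1\times V_0$, which have disjoint supports. So its entropy is $H+f(x)$, where $H=H(V_0)+H(V_1)\le2\ell$.

Let $W_x\ge0$ be the logarithm of the reciprocal of the probability of the observed projection. Then $\E[W_x]=H+f(x)$. There are at most $2^{2\ell}$ possible projections, so $\Pr[W_x>2\ell+u]\le2^{-u}$ for all $u\ge0$. It follows that $\E[W_x^2]\le\beta^2$, where $\beta=2\ell+3$.

\emph{The data set.} Let $D=Kh\beta^2$ for a sufficiently large integer constant $K$. A tuple is the coordinatewise concatenation of $D$ independent draws. Sample $n_0=\lceil2^{D(H+1/2)}\rceil$ independent tuples. Then delete every tuple that agrees with another one on $A_x$ for some $x$ with $f(x)=1$. All these sets $A_x$ are now keys, and $\log n_0=O(h\ell^3)=2^{O(\log^2h)}$.

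\emph{Few tuples are deleted.} Let $f(x)=1$. For independent nonnegative variables with second moments at most $\beta^2$, a sum of $D$ of them falls $a$ or more below its mean with probability at most $\exp(-a^2/(2D\beta^2))$ \cite{Mau03}. Take $a=D/4$. Except with probability $e^{-Kh/32}$, the projection of a given tuple on $A_x$ is a value of probability at most $2^{-D(H+3/4)}$. In that case another tuple shares it with probability at most $n_02^{-D(H+3/4)}\le2^{1-D/4}$. The expected fraction of deleted tuples is therefore at most
\[
2^h\big(e^{-Kh/32}+2^{1-D/4}\big)\le\frac18.
\]
By Markov's inequality, $n\ge n_0/2$ tuples remain with probability at least $3/4$.

\emph{The other sets have few classes.} Let $f(x)=0$. Call a tuple \emph{$x$-light} if its projection on $A_x$ is a value of probability less than $2^{-D(H+1/4)}$. By Chebyshev's inequality, a given tuple is $x$-light with probability at most $16\beta^2/D\le1/1000$. Since $n_0\ge2^{D/2}$, Hoeffding's inequality and a union bound show that, with probability more than $1/2$, at most $n_0/400$ tuples are $x$-light for each such $x$. The remaining tuples take at most $2^{D(H+1/4)}\le n_0/400$ values on $A_x$. So there are at most $n_0/200$ classes.

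Both events hold together with positive probability, and then $n_0/200\le n/100$.
\end{proof}

A distinct-ratio filter for the data set of Lemma~\ref{lem:filter} recovers each $f(x)$ with probability at least $2/3$. Lemma~\ref{lem:fano} with $N=2^h$ and $B=1$ now gives Theorem~\ref{thm:filter}. The same data sets are hard for estimating the fraction $\risk_2$ of unique tuples, which is $1$ in one case and at most $1/100$ in the other.

\appendix

\section{Omitted Proofs and Examples}\label{sec:appendix}

\subsection{Proof of Lemma~\ref{lem:fano}}

Choose $F$ uniformly at random. Let $Y$ be its encoding, and let $\rho$ be the shared randomness. The entries of $F$ are independent of each other and of $\rho$, so
\[
S\ge I(F;Y\mid\rho)=I(F;Y,\rho)\ge\sum_{i=1}^NI(F_i;Y,\rho).
\]
The binary entropy of $1/3$ is less than $0.92$. By Fano's inequality, each term is therefore at least $\log(B+1)-0.92-\frac13\log B$. For $B=1$, this is $0.08>\frac1{13}$. For $B\ge2$, it is at least $\frac23\log(B+1)-0.92$, which is at least $\frac1{13}\log(B+1)$ because $\log3>1.58$. \qed

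\subsection{An Example for Lemma~\ref{lem:values}}

Let $q=4$. The eight masks are the eight strings of length four and even weight, and $T=\{0,2,4\}$. Each pair $(L,z)$ accounts for $24$ tuples. Summing over $t\in T$ gives the following counts.
\[
\begin{array}{l|ccccc}
c&0&1&2&3&4\\\hline
\text{deletions in }X_f&6&7&8&7&6\\
\text{tuples at risk in }X'_f&10&7&12&7&10
\end{array}
\]
If $f(A)=0$, the masks give $c=0$ once, $c=2$ six times, and $c=4$ once. Then $g_3(A)=7.5/24$ and $\risk_5(A)=11.5/24$. If $f(A)=1$, every mask gives $c\in\{1,3\}$, and both measures equal $7/24$. These values agree with \eqref{eq:g3} and \eqref{eq:risk}.

\end{document}
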